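\documentclass[a4paper,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{summ}[thm]{Summary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\mdeg}{\underline{\operatorname{deg}}\,}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ma}{\underline{a}}
\newcommand{\mb}{\underline{b}}
\newcommand{\md}{\underline{d}}
\newcommand{\mk}{\underline{k}}
\newcommand{\mq}{\underline{q}}
\newcommand{\mt}{\underline{t}}
\newcommand{\mf}{\underline{\phi}}

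\begin{document}
\title[Clifford's theorem on reducible curves]{Clifford's theorem on reducible curves: an explicit choice of polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

We prove Clifford's inequality on an arbitrary reduced curve, for all sheaves that are semistable with respect to a suitable explicit polarization. As a consequence we construct Clifford representatives for all divisor classes on all graphs. The underlying question is an elementary one.

How many sections can a semistable sheaf of rank $n$ and degree $d$ have, on a projective curve of genus $g$?

The interesting range is $0\leq d/n\leq 2g-2$. On a smooth curve $X$ such a sheaf, $F$, satisfies
\begin{equation}\label{cliff}
h^0(X,F)\leq d/2+n.
\end{equation}
This is Clifford's theorem if $n=1$, and is due to Xiao in general; see \cite[Thm 2.1]{BGN}. For $n=1$ it holds on every integral curve, by the appendix to \cite{EKS}.

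On a reducible curve semistability depends on a polarization. For the canonical one, Caporaso \cite{Cap} proved \eqref{cliff} for line bundles in some cases (two components; $d=0$ or $2g-2$; stable curves without separating nodes and $d\leq 4$) and showed that it fails in general. Franciosi--Tenni \cite{FT} and Christ \cite{Chr} obtained Clifford inequalities under hypotheses of another kind, such as the multidegree being between $0$ and that of the dualizing sheaf. A divisor class on the dual graph, however, need not contain such a multidegree.

Caporaso, Len and Melo \cite[Question 4.7]{CLM} therefore asked for a multidegree, in each divisor class on a graph $G$, such that all line bundles of that multidegree on all nodal curves dual to $G$ satisfy \eqref{cliff}. Barbosa, Christ and Melo \cite[Thm C]{BCM} proved that these {\it Clifford representatives} exist, by a non-constructive argument based on the Baker--Norine rank \cite{BN}. They constructed them for a class of graphs which includes the bridgeless ones with no vertex of weight zero. The construction for an arbitrary graph remained open.

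We solve this problem in a stronger form: one stability condition works for all classes at once, and it works also for sheaves that are not locally free, in any rank, and for arbitrary singularities. Here is the recipe. Assemble $X$ one component at a time, and let $\mb$ be the multidegree recording the increase of the genus at each step. Choose any multidegree $\ma$ with $0\leq\ma\leq\mb$. We show that, for every polarization $\mf$, every $\mf$-semistable sheaf of rank $n$ and degree $d$ satisfies
\begin{equation}\label{main}
h^0(X,F)\leq \frac{d+n}{2}+\frac n2\,\bigl\|\mf-(2\ma-\mb)\bigr\|,
\end{equation}
where $\|\ \|$ is the $\ell^1$-norm. For every slope in our range there are polarizations within distance $1$ of some $2\ma-\mb$, and these satisfy \eqref{cliff}. In particular, every connected reduced projective curve has, in each degree between $0$ and $2g-2$, a fine compactified Jacobian on which Clifford's inequality holds everywhere.

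Inequality \eqref{main} is proved in Section~\ref{sec1}, where we also see that the polarization cannot, in general, respect the symmetries of the curve. Section~\ref{sec2} is about nodal curves. It contains the construction of Clifford representatives, which takes polynomial time. It also contains the second half of Clifford's theorem, the description of the equality cases, for curves with $3$-edge-connected dual graph. A summary of the results closes the paper.

\section{Sections of semistable sheaves}\label{sec1}

Our standing notation is as follows.

$k$ is an algebraically closed field of any characteristic.

$X$ is a connected, reduced, projective curve over $k$, with dualizing sheaf $\omega$ and genus $g=g(X)=h^1(\OO_X)$. In this section its singularities are arbitrary.

$C_v$, for $v\in V$, are the irreducible components of $X$. For $Z\subset V$ we set $X_Z=\cup_{v\in Z}C_v$ and $Z^c=V\smallsetminus Z$.

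A {\it sheaf} is a coherent sheaf on $X$ with no nonzero subsheaf of finite support. Its rank at the generic point of $C_v$ is written $\rk_v$.

$F$ has {\it rank} $n$ if $\rk_vF=n$ for all $v$. Its {\it degree} is then $\chi(F)+n(g-1)$.

Underlined letters are functions $V\to\Q$; those with integer values are {\it multidegrees}. We identify $v\in V$ with its indicator function, and set
$$
\ma(Z)=\sum_{v\in Z}\ma(v),\quad |\ma|=\ma(V),\quad \|\ma\|=\sum_{v\in V}|\ma(v)|,\quad \ma(F)=\sum_{v\in V}\ma(v)\rk_vF .
$$

We shall use without comment that $\omega$ is a sheaf of rank $1$, that $\Hom(F,\omega)$ is dual to $H^1(F)$, and that $\chi(F\otimes L)=\chi(F)+\md(F)$ if $L$ is a line bundle of multidegree $\md=\mdeg L$.

\subsection{Polarizations}

\begin{defi}
A {\it polarization} is a function $\mf:V\to\Q$. A sheaf $F$ is {\it $\mf$-semistable} if $\chi(F)=\mf(F)$, and $\chi(E)\leq\mf(E)$ for every subsheaf $E\subset F$.
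\end{defi}

If such an $F$ has rank $n$ and degree $d$, then
\begin{equation}\label{slope}
d/n=|\mf|+g-1.
\end{equation}
We call the right-hand side the {\it slope} of $\mf$.

\begin{remark}\label{moduli}
This is the usual notion. Pick a line bundle $L$ such that $\mf+\mdeg L$ is everywhere positive. A sheaf with $\chi(F)=\mf(F)$ is $\mf$-semistable if and only if $F\otimes L$ is semistable in the sense of Seshadri \cite{Ses}, for the weights proportional to $\mf+\mdeg L$.

Suppose the slope is an integer and $\mf$ is {\it general}, by which we mean that $\mf(Z)\notin\Z$ for $\emptyset\neq Z\subsetneq V$. Then the $\mf$-semistable sheaves of rank $1$ are the points of a projective scheme, called a {\it fine compactified Jacobian} of $X$; see \cite{Est}, \cite{MRV}.
\end{remark}

One would like to choose the polarization in a natural way. The next example shows that for our purposes this is impossible.

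\begin{example}\label{comb}
Let $X$ be the nodal curve made of a smooth rational component $R$ and $g\geq3$ disjoint smooth curves of genus $1$, the tails, each meeting $R$ in one point. Let $\mf$ have slope $g-1$ and take the same value $x$ on all the tails. The canonical polarization is the case $x=0$.

Set $m=\lceil x\rceil$, and let $L$ have degree $m$ on every tail and $g-1-gm$ on $R$. Then $L$ is $\mf$-semistable. Indeed, a subsheaf with support $X_Z$ has Euler characteristic at most $(m-1)\#Z$ if $X_Z$ does not contain $R$, and at most $-m\#Z^c$ if it does.

Now choose $L$ to be $\OO(mp)$ on each tail, $p$ being the node. If $m\geq1$, each tail supports a section of $L$. If $m=0$, the $g$-dimensional space of sections on $R$ extends to $X$. If $m<0$, there are $-gm$ independent sections supported on $R$. In all cases $h^0(L)\geq g$, whereas Clifford's bound is $(g+1)/2$.
\end{example}

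\subsection{Splitting a non-special divisor}

Fix an ordering $v_1,\ldots,v_\gamma$ of $V$ such that every $X_i:=C_{v_1}\cup\ldots\cup C_{v_i}$ is connected. Define
\begin{equation}\label{bdef}
\mb(v_1):=g(X_1),\qquad \mb(v_i):=g(X_i)-g(X_{i-1})\quad\text{for } i\geq2,
\end{equation}
so that $|\mb|=g$. On a weightless graph this is an example of a break divisor, in the sense of \cite{MZ} and \cite{ABKS}.

\begin{lemma}\label{nonsp}
We have $\mb\geq0$. There is a sum $B$ of distinct smooth points of $X$, of multidegree $\mb$, such that $H^0(\omega(-B))=0$.
\end{lemma}

\begin{proof}
Let $H_i\subset H^0(\omega)$ be the space of sections vanishing at the generic point of $C_{v_j}$ for all $j>i$. Thus $H_0=0$ and $H_\gamma=H^0(\omega)$. For $i\geq 1$ we have $H_i=\Hom(\OO_{X_i},\omega)$, hence $\dim H_i=g(X_i)$.

So $H_i/H_{i-1}$ has dimension $\mb(v_i)$. It injects into the space of sections of $\omega$ over the set of smooth points of $X$ lying on $C_{v_i}$. We can therefore choose $\mb(v_i)$ such points imposing independent conditions on it. Let $B$ be the sum of the points chosen for all $i$. A nonzero section of $\omega$ lies in $H_i\smallsetminus H_{i-1}$ for some $i$, so it does not vanish on $B$.
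\end{proof}

The heart of the matter is the following statement, in which no stability is assumed.

\begin{prop}\label{key}
Let $\ma$ be a multidegree with $0\leq\ma\leq\mb$. Every sheaf $F$ has a subsheaf $E$, possibly zero, such that
$$
h^0(F)\leq\ma(F)+\chi(E)-(2\ma-\mb)(E).
$$
\end{prop}

\begin{proof}
Split the divisor of Lemma~\ref{nonsp} as $B=A+A'$, with $A$ and $A'$ effective of multidegrees $\ma$ and $\mb-\ma$. We claim that
\begin{equation}\label{small}
h^0(I)\leq\ma(I)\qquad\text{for every subsheaf } I\subset\omega(-A').
\end{equation}
Indeed, as $H^0(\omega(-B))=0$, a section of $\omega(-A')$ is determined by its values at the points of $A$. A section of $I$ vanishes at the points outside the support of $I$, and exactly $\ma(I)$ points of $A$ lie in that support.

Among the subsheaves $E\subset F$ which maximize the integer $h^0(E)-\ma(E)$, choose one for which $\sum_v\rk_vE$ is least. Suppose there is a nonzero map $E\to\omega(-A')$, with kernel $E'$ and image $I$. By \eqref{small},
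$$
h^0(E')-\ma(E')\geq h^0(E)-h^0(I)-\ma(E)+\ma(I)\geq h^0(E)-\ma(E).
$$
Since $I$ has positive rank on some component, this contradicts the choice of $E$. Hence $\Hom(E,\omega(-A'))=0$, that is, $H^1(E(A'))=0$. It follows that
$$
h^0(E)\leq h^0(E(A'))=\chi(E(A'))=\chi(E)+(\mb-\ma)(E).
$$
By maximality, $h^0(F)-\ma(F)\leq h^0(E)-\ma(E)$. The two inequalities together give the statement.
\end{proof}

\subsection{Clifford's inequality}

\begin{thm}\label{mainthm}
Let $\ma$ be a multidegree with $0\leq\ma\leq\mb$, and let $\mf$ be any polarization. Then every $\mf$-semistable sheaf $F$ of rank $n$ and degree $d$ satisfies \eqref{main}.
\end{thm}

\begin{proof}
Set $\mt=\mf-(2\ma-\mb)$, and let $E$ be given by Proposition~\ref{key}. We have $\chi(E)\leq\mf(E)$, hence
$$
h^0(F)\leq n|\ma|+\mt(E).
$$
The positive values of $\mt$ add up to $(|\mt|+\|\mt\|)/2$, and $0\leq\rk_vE\leq n$ for all $v$. Therefore
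$$
2h^0(F)\leq n(2|\ma|+|\mt|)+n\|\mt\|.
$$
By \eqref{slope}, $d=n(2|\ma|+|\mt|-1)$, so the right-hand side is $d+n+n\|\mt\|$.
\end{proof}

Let $\mu$ be a rational number with $0\leq\mu\leq2g-2$. Set $s=\lfloor\mu/2\rfloor+1$, so that $s\leq g$, and choose a multidegree $\ma$ with $0\leq\ma\leq\mb$ and $|\ma|=s$. Define
\begin{equation}\label{pol}
\mf_\mu:=2\ma-\mb+(\mu-2s+1)\,v_1 .
\end{equation}
This polarization has slope $\mu$, and it has integer values if $\mu\in\Z$.

\begin{cor}\label{cor}
Let $X$ be a connected, reduced, projective curve of genus $g$.
\begin{enumerate}
\item\label{c1} For every rational $\mu\in[0,2g-2]$ and every $n\geq 1$, all $\mf_\mu$-semistable sheaves of rank $n$ satisfy \eqref{cliff}. The inequality is strict unless $\mu$ is an even integer.
\item\label{c2} For every integer $d\in[0,2g-2]$ there is a fine compactified Jacobian of $X$, of degree $d$, all of whose points satisfy $h^0(F)\leq d/2+1$.
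\end{enumerate}
\end{cor}

\begin{proof}
The number $\mu-2s+1$ lies in $[-1,1)$, and equals $-1$ only if $\mu$ is an even integer. So part \eqref{c1} follows from Theorem~\ref{mainthm}.

For part \eqref{c2}, note that general polarizations are dense among those of slope $d$. Choose a general $\mf$ of slope $d$ with $\|\mf-\mf_d\|<1$. The theorem gives $2h^0(F)<d+3$ for every $\mf$-semistable $F$ of rank $1$, and both sides are integers.
\end{proof}

\begin{example}
Let $X$ be as in Example~\ref{comb}. Then $\mb$ is $0$ on $R$ and $1$ on each tail. For $d=2s-1$ the polarization $\mf_d$ is $0$ on $R$, is $1$ on $s$ of the tails, and is $-1$ on the others.

The canonical polarization $\mf=0$ is at distance $g$ from every $2\ma-\mb$. For it \eqref{main} reads $h^0(L)\leq g$, and we saw that this value is attained. So the last term of \eqref{main} cannot be improved in general.
\end{example}

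\begin{remark}
We claim nothing new for smooth curves, where finer bounds than \eqref{cliff} are known; see \cite{Re} and \cite{BMNO}.
\end{remark}

\section{Nodal curves and their dual graphs}\label{sec2}

From now on $X$ is nodal, and $G$ is its weighted dual graph, with vertex set $V$ and edge set $E(G)$. Loops and multiple edges are allowed. For disjoint $Z,Z'\subset V$, the number of edges joining them is $(Z\cdot Z')$. We write $g(v)$ for the arithmetic genus of $C_v$, that is, the weight of $v$ plus the number of loops at $v$. The multidegree $\mk=\mdeg\omega$ satisfies
\begin{equation}\label{adj}
\mk(Z)=-2\chi(\OO_{X_Z})+(Z\cdot Z^c),
\end{equation}
and \eqref{bdef} becomes
$$
\mb(v_1)=g(v_1),\qquad \mb(v_i)=g(v_i)-1+(v_i\cdot\{v_1,\ldots,v_{i-1}\})\quad\text{for }i\geq2.
$$
So the polarizations \eqref{pol} are defined in terms of $G$ alone.

\begin{remark}\label{linebd}
Let $L$ be a line bundle of multidegree $\md$. A subsheaf of $L$ with support $X_Z$ has finite colength in $L_{|X_Z}(-X_Z\cap X_{Z^c})$. By \eqref{adj}, the latter has Euler characteristic $\md(Z)-\mk(Z)/2-(Z\cdot Z^c)/2$. Hence $L$ is $\mf$-semistable if and only if $|\md|$ is the slope of $\mf$ and
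\begin{equation}\label{basic}
\md(Z)\leq\mf(Z)+\frac{\mk(Z)+(Z\cdot Z^c)}{2}\qquad\text{for every }Z\subset V.
\end{equation}
\end{remark}

\subsection{Clifford representatives}

For a function $f$ on $V$ set
$$
(\Delta f)(v)=\sum_{w\neq v}(v\cdot w)\bigl(f(v)-f(w)\bigr).
$$
Multidegrees are also called divisors on $G$. Two of them are in the same {\it class} if they differ by $\Delta f$ for some $f:V\to\Z$.

\begin{defi}[\cite{BCM}]
A divisor $\md$ on $G$ is a {\it Clifford representative} of its class if $h^0(X,L)\leq|\md|/2+1$ for every nodal curve $X$ with dual graph $G$ and every line bundle $L$ on $X$ of multidegree $\md$.
\end{defi}

\begin{thm}\label{reps}
Let $G$ be a connected weighted graph of genus $g$, and let $0\leq d\leq2g-2$.
\begin{enumerate}
\item\label{r1} Every divisor of degree $d$ satisfying \eqref{basic} with $\mf=\mf_d$ is a Clifford representative.
\item\label{r2} Every class of degree $d$ contains such a divisor. It can be computed from any member of the class by solving one linear system and at most $\#E(G)+1$ minimum cut problems, hence in polynomial time.
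\end{enumerate}
\end{thm}

\begin{proof}
Part \eqref{r1} follows from Remark~\ref{linebd} and Corollary~\ref{cor}.

For part \eqref{r2} we decrease a quadratic form, an idea which goes back to Oda and Seshadri \cite{OS}. Set $\mq=\mf_d+\mk/2$, so that $|\mq|=d$ and $2\mq$ has integer values. Let $\md$ have degree $d$. As $G$ is connected, there is $f_0:V\to\Q$ with $\Delta f_0=\md-\mq$. For $f:V\to\Z$ set $\md_f=\md-\Delta f$ and
$$
N(f)=\sum_{vw\in E(G)}\bigl((f-f_0)(v)-(f-f_0)(w)\bigr)^2\geq 0 .
$$
Let $1_Z$ be the indicator function of $Z\subset V$. Since $\Delta(f-f_0)=\mq-\md_f$, we have
\begin{equation}\label{step}
N(f+1_Z)-N(f)=2(\mq-\md_f)(Z)+(Z\cdot Z^c).
\end{equation}
This is an integer, and it is negative exactly when $\md_f$ violates \eqref{basic} at $Z$.

Start with $f=\lfloor f_0\rfloor$, for which $N(f)\leq\#E(G)$. Minimize the right-hand side of \eqref{step} over all $Z$. It is a cut function plus an additive function, so this is a minimum cut problem on $G$ with a source and a sink added. If the minimum is negative, replace $f$ by $f+1_Z$ and repeat. There are at most $\#E(G)$ replacements, and at the end $\md_f$ satisfies \eqref{basic}.
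\end{proof}

\begin{remark}
These representatives can be listed. Orient the edges of $G$ in any way, and let $\operatorname{in}(v)$ be the number of edges, other than loops, directed towards $v$. Then
$$
\md(v)=\mf_d(v)+g(v)-1+\operatorname{in}(v)
$$
has degree $d$ and satisfies \eqref{basic}. Indeed, $(\md-\mf_d-\mk/2)(Z)$ is half the number of edges entering $Z$ minus half the number leaving it. By the known description of orientable divisors (see \cite{ABKS}), all divisors in Theorem~\ref{reps} are of this form.
\end{remark}

\subsection{Uniform polarizations}

We turn to the equality cases in rank $1$, for which a second family of polarizations is better suited. Following \cite{Chr}, a multidegree $\mq$ is {\it uniform} if $0\leq\mq\leq\mk$. We shall use the polarizations $\mq-\mk/2$, of slope $|\mq|$, with $\mq$ uniform. By Remark~\ref{linebd}, a line bundle of multidegree $\mq$ is semistable for $\mq-\mk/2$.

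In this subsection and in Theorem~\ref{equal} we assume that $g\geq2$ and that $G$ is {\it $3$-edge-connected}: $(Z\cdot Z^c)\geq3$ whenever $\emptyset\neq Z\subsetneq V$. Then $\mk$ is everywhere positive, so there are uniform multidegrees of every degree between $0$ and $2g-2$.

We need a linear version of Kneser's addition theorem. It is due to Hou, Leung and Xiang \cite{HLX} for fields, and was extended to algebras in \cite{BL} and \cite{MiZ}. We recall the argument in the form we need. For subspaces $S,T$ of an algebra, $ST$ is the span of all products.

\begin{lemma}\label{kneser}
Let $K$ be a finite product of field extensions of $k$. Let $S,T\subset K$ be finite-dimensional subspaces, each containing a unit. Assume that $0$ and $1$ are the only idempotents $e\in K$ with $eST\subset ST$. Then
$$
\dim ST\geq\dim S+\dim T-1.
$$
\end{lemma}

\begin{proof}
The units form dense open subsets of $S$ and of $T$. A finite-dimensional subalgebra of $K$ is reduced, hence spanned by idempotents, so there are only finitely many such subalgebras.

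We claim that if $1\in S$ then, with no assumption on idempotents, there are a finite-dimensional subalgebra $H$ and an $H$-module $M$ with
$$
T\subset M\subset ST,\qquad\dim M+\dim H\geq\dim S+\dim T.
$$
If $St\subset T$ for every unit $t\in T$, then $ST=T$. We take $M=T$, and for $H$ the algebra generated by $S$; it is finite-dimensional because $Ht\subset T$. Otherwise choose a unit $t\in T$ with $St\not\subset T$, and set $S'=S\cap Tt^{-1}$ and $T'=T+St$. Then $1\in S'\subsetneq S$, $\,S'T'\subset ST$, and $\dim S'+\dim T'=\dim S+\dim T$. The claim follows by induction on $\dim S$.

Apply the claim to $s^{-1}S$ and $sT$, for each unit $s\in S$. We get $H_s$ and $M_s$ with $sT\subset M_s\subset ST$. Some subalgebra $H$ equals $H_s$ for a set of units $s$ which spans $S$. The corresponding $M_s$ add up to $ST$, so $ST$ is an $H$-module. By hypothesis $H=k$, and the lemma follows.
\end{proof}

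\begin{remark}\label{cycle}
For every cycle of $G$ there is a section of $\omega$ with residues $\pm1$ at the nodes of the cycle and $0$ at all other nodes. In particular, as $G$ has no bridges, $\omega$ is generated by global sections at every node.
\end{remark}

For line bundles of multidegree exactly $\mq$, the inequality below is contained in \cite[Thm 1.1]{Chr}.

\begin{prop}\label{unif}
Let $\mq$ be uniform of degree $d$, set $\mf=\mq-\mk/2$, and let $F$ be a $\mf$-semistable sheaf of rank $1$. Then $h^0(F)\leq d/2+1$. If equality holds, then $F$ is a line bundle, and both $F$ and $\omega\otimes F^{-1}$ are globally generated.
\end{prop}

\begin{proof}
Set $K=\prod_vk(C_v)$, and let $e_Z\in K$ be the idempotent corresponding to $Z\subset V$. We embed $F$ and $\omega$ in the sheaf of rational functions. Let $E\subset F$ be the subsheaf generated by $H^0(F)$, and let $X_Y$ be its support. Then $h^0(E)=h^0(F)$, and
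$$
T:=\Hom(E,\omega)=\{t\in e_YK:\ tE\subset\omega\}.
$$
Let $W\subset Y$ be the set of $v$ with $e_vT\neq0$. The subsets $Z\subset W$ with $e_ZT\subset T$ form a Boolean algebra. Let $W_1,\ldots,W_m$ be its atoms, with $m=0$ if $T=0$. Set
$$
Q_j=e_{W_j}E,\qquad S_j=H^0(Q_j),\qquad T_j=e_{W_j}T .
$$
The sheaf $Q_j$ is a quotient of $E$, so it is globally generated; its support is $X_{W_j}$. We have $T=\oplus_jT_j$ and $T_j=\Hom(Q_j,\omega)$. Writing $x_j=\dim S_j$ and $y_j=\dim T_j$, we get
\begin{equation}\label{xy}
\chi(Q_j)=x_j-y_j,\qquad h^1(E)=\sum_jy_j.
\end{equation}

\noindent{\bf Step 1.} We show that $X_{W_j}$ is connected and that, if $g_j$ is its genus,
\begin{equation}\label{piece}
x_j+y_j\leq\dim S_jT_j+1\leq g_j+1.
\end{equation}
Let $Z\subset W_j$ satisfy $e_ZS_jT_j\subset S_jT_j$. The elements of $e_ZT_j$ send global sections of $Q_j$ to sections of $\omega$, hence they map $Q_j$ into $\omega$. So $e_ZT=e_ZT_j\subset T$, and $Z$ is $\emptyset$ or $W_j$.

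If $X_Z$ is a connected component of $X_{W_j}$, then $e_ZS_j\subset S_j$; hence $X_{W_j}$ is connected. Next, $S_j$ and $T_j$ are nonzero on every component of $X_{W_j}$, so they contain units of $e_{W_j}K$. Lemma~\ref{kneser} now gives the first inequality in \eqref{piece}. The second holds because $S_jT_j\subset\Hom(\OO_{X_{W_j}},\omega)$.

\smallskip
\noindent{\bf Step 2.} We use semistability. Let $J$ be the set of $j$ with $\chi(Q_j)<\mf(W_j)$. The map $E\to\oplus_{j\in J}Q_j$ has a cokernel of finite length. Its kernel is a subsheaf of $F$, whose support corresponds to $Y\smallsetminus\cup_{j\in J}W_j$. Therefore
$$
\chi(E)\leq\mf(Y\smallsetminus W)+\sum_{j=1}^m\min\{\chi(Q_j),\mf(W_j)\}.
$$
Adding $h^1(E)$ and using \eqref{xy}, we obtain
\begin{equation}\label{sum}
h^0(F)\leq\mf(Y\smallsetminus W)+\sum_{j=1}^m c_j,\qquad c_j:=\min\{x_j,\ \mf(W_j)+y_j\}.
\end{equation}

\noindent{\bf Step 3.} Suppose that no $W_j$ equals $V$, so that $\delta_j:=(W_j\cdot W_j^c)\geq3$ for all $j$. By \eqref{adj},
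$$
\mf(W_j)=\mq(W_j)-g_j+1-\delta_j/2.
$$
By \eqref{piece}, the two numbers defining $c_j$ add up to at most $\mq(W_j)+2-\delta_j/2$. If $\delta_j\geq4$ this gives $2c_j\leq\mq(W_j)$. If $\delta_j=3$, one of the two numbers is an integer and the other lies in $\Z+1/2$. They differ by at least $1/2$, and again $2c_j\leq\mq(W_j)$.

As $\mq$ is uniform we have $2\mf=2\mq-\mk\leq\mq$ and $\mq\geq 0$. Hence \eqref{sum} yields $2h^0(F)\leq\mq(Y)\leq d$, and we are done in this case.

\smallskip
\noindent{\bf Step 4.} Suppose $W_1=V$, so that $Q_1=E$. By \eqref{xy} and \eqref{piece},
$$
2h^0(F)=\chi(E)+x_1+y_1\leq\chi(F)+g+1=d+2.
$$
Assume equality holds. Then $E=F$, so $F$ is globally generated, and $S_1T_1=H^0(\omega)$. By Remark~\ref{cycle}, for each node $p$ there are $s\in S_1$ and $t\in T_1$ such that the composition $\OO_X\stackrel{s}{\to}F\stackrel{t}{\to}\omega$ is an isomorphism at $p$. So $\OO_{X,p}$ is a direct summand of $F_p$. A complement has rank $0$ on every branch, hence vanishes. Thus $F$ is a line bundle.

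Both $F$ and $\omega\otimes F^{-1}$ have a section which is nonzero on every component, so both have uniform multidegree. By Riemann--Roch, $\omega\otimes F^{-1}$ also attains equality in Clifford's inequality. What we have proved applies to it, with $\mq$ replaced by its own multidegree, and shows that it is globally generated.
\end{proof}

\subsection{The case of equality}

The proof of the next theorem follows the classical induction on the degree, as in \cite[IV.5.4]{Har}. The first of its two cases has no counterpart on irreducible curves. For line bundles with enough sections, a result of this type was proved in \cite{FT}; the new point is that it holds for all semistable sheaves.

\begin{thm}\label{equal}
Let $X$ be a nodal curve of genus $g\geq2$ with $3$-edge-connected dual graph. Let $\mq$ be uniform of degree $d$, and let $F$ be a $(\mq-\mk/2)$-semistable sheaf of rank $1$ with $h^0(F)=d/2+1$. Then $F\cong\OO_X$, or $F\cong\omega$, or there is a finite morphism $\pi:X\to\PP^1$ of degree $2$ such that $F\cong\pi^*\OO(d/2)$.
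\end{thm}

\begin{proof}
By Proposition~\ref{unif}, $F$ and $\omega\otimes F^{-1}$ are globally generated line bundles. This settles the cases $d=0$ and $d=2g-2$.

Call a line bundle $L$ {\it extremal} if its multidegree is uniform, $0<\deg L<2g-2$, and $h^0(L)=(\deg L)/2+1$. We may assume $F$ is extremal. Let $L$ be an extremal line bundle of least degree, and set $L'=\omega\otimes L^{-1}$. Both are globally generated, by Proposition~\ref{unif}, and
\begin{equation}\label{gplus}
h^0(L)+h^0(L')=g+1 .
\end{equation}
We shall show that $\deg L=2$.

\smallskip
\noindent{\bf Case 1.} There is no component on which both $L$ and $L'$ have positive degree. We prove that this is impossible.

Let $U$ be the set of vertices where $L$ has positive degree; then $\emptyset\neq U\neq V$. Choose general sections $s_0$ of $L$ and $t_0$ of $L'$, and set $\eta=s_0t_0\in H^0(\omega)$. The zeroes of $s_0$ are smooth points of $X$ lying on $X_U$, and those of $t_0$ are smooth points lying on $X_{U^c}$. Hence the subspaces $t_0H^0(L)$ and $s_0H^0(L')$ meet only in $k\eta$. By \eqref{gplus} they span $H^0(\omega)$.

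So every $\theta\in H^0(\omega)$ can be written $\theta=(f+h)\eta$, with $f=s/s_0$ and $h=t/t_0$ for some sections $s$ of $L$ and $t$ of $L'$. The function $f$ is regular, hence locally constant, on $X_{U^c}$. Likewise $h$ is locally constant on $X_U$.

Set $P=X_U\cap X_{U^c}$, and take residues at the points of $P$ along $X_U$; those of $\eta$ are nonzero. For any $\theta'\in H^0(\omega)$, the residues of $\theta'$ at the points of $P$ lying on a given connected component of $X_U$, or of $X_{U^c}$, add up to zero. Therefore
$$
\sum_{p\in P}\frac{\res_p\theta\ \res_p\theta'}{\res_p\eta}=\sum_{p\in P}\bigl(f(p)+h(p)\bigr)\res_p\theta'=0
$$
for all $\theta,\theta'$. Now pick $p\in P$. As $G$ is $3$-edge-connected, Menger's theorem gives two cycles whose only common edge is $p$. For the corresponding sections $\theta,\theta'$ (Remark~\ref{cycle}) the left-hand side has exactly one nonzero term, a contradiction.

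\smallskip
\noindent{\bf Case 2.} Both $L$ and $L'$ have positive degree on some component. Let $p$ be a general point of it. Under the morphism defined by $L$, the image of $p$ differs from the images of the nodes and of the contracted components. So a general section of $L$ vanishing at $p$ vanishes only at finitely many smooth points. The same holds for $L'$; fix such a divisor $D'\in|L'|$ containing $p$.

Suppose $\deg L>2$, so that $h^0(L)\geq3$. Then there are infinitely many such divisors $D\in|L|$ containing $p$, and we can choose one with $D\not\leq D'$. The greatest common divisor $D''$ of $D$ and $D'$ has uniform multidegree, and $0<\deg D''<\deg L$. The exact sequence
$$
0\longrightarrow\OO_X(D'')\longrightarrow\OO_X(D)\oplus\OO_X(D')\longrightarrow\omega(-D'')\longrightarrow0
$$
and \eqref{gplus} give $h^0(\OO_X(D''))+h^1(\OO_X(D''))\geq g+1$. By Riemann--Roch and Proposition~\ref{unif}, $\OO_X(D'')$ is extremal. This contradicts the choice of $L$.

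\smallskip
Thus $L$ has degree $2$, and defines a morphism $\pi:X\to\PP^1$. A fiber of $\pi$ has at most two points on the union of the non-contracted components. A connected component of the union of the contracted ones would give at least three such points in one fiber. Hence $\pi$ is finite.

It follows that $X$ is irreducible, or is the union of two copies of $\PP^1$. In both cases $\pi^*\OO(g-1)$ has multidegree $\mk$ and at least $g$ independent sections. So it has a nonzero map to $\omega$, which must be an isomorphism, and all sections of $\omega$ come from $\PP^1$.

Finally, let $t$ be a section of $\omega\otimes F^{-1}$ which is nonzero on every component. As $tH^0(F)\subset H^0(\omega)$, the ratios of general sections of $F$ are rational functions on $\PP^1$. So the morphism defined by $F$ factors through $\pi$, and $F\cong\pi^*\OO(d/2)$.
\end{proof}

\begin{example}
The connectivity assumption cannot be dropped from Theorem~\ref{equal}. Let $X=C_1\cup C_2$, with $C_i$ smooth of genus $g_i\geq1$, and $C_1\cap C_2=\{p,p'\}$. The values at $p$ and $p'$ of the sections of $\omega_{C_1}(p+p')$ span a line on which neither coordinate vanishes identically. Glue this bundle to $\OO_{C_2}$ so that this line matches the constants. The resulting line bundle has uniform multidegree $(2g_1,0)$ and $g_1+1$ independent sections, but $X$ is not a double cover of $\PP^1$.
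\end{example}

We end with a list of what has been proved.

\begin{summ}
Let $X$ be a connected, reduced, projective curve of genus $g$, and let $0\leq d/n\leq2g-2$.
\begin{enumerate}
\item Every sheaf of rank $n$ and degree $d$ which is semistable for the polarization \eqref{pol} satisfies $h^0\leq d/2+n$.
\item For $n=1$, this inequality holds on the whole of some fine compactified Jacobian of degree $d$.
\item On every connected weighted graph of genus $g$, every divisor class of degree between $0$ and $2g-2$ has an explicit Clifford representative, computable in polynomial time.
\item If $n=1$, $g\geq 2$, and $X$ is nodal with $3$-edge-connected dual graph, then both the inequality and the classical description of its equality cases hold for the polarizations $\mq-\mk/2$ with $\mq$ uniform.
\end{enumerate}
\end{summ}

\end{document}
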